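\documentclass[a4paper,twoside]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Transcendental $L^2$-Betti numbers from the orders of finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Pichot, Schick and \.Zuk and of
Grabowski on the values of $L^2$-Betti numbers. Every non-negative real number
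occurs for a normal covering of a closed manifold with solvable deck group,
and every computable one occurs for a universal covering.

The proof consists of one calculation. For a sequence of finite subgroups
$H_n$ of a suitable group, we write down an element of the integral group ring
whose kernel has von Neumann dimension $\sum_{n\ge0}2^{-n-2}/\abs{H_n}$.
Groups of order $4$ and $8$ produce prescribed binary digits. Symmetric groups
produce the transcendental number $\sqrt e-\frac32$ over Houghton's finitely
presented group.
\end{abstract}

\noindent
2020 Mathematics Subject Classification 20C07 (primary), 20F10, 20F65, 55N25
(secondary).

\section{Introduction}

Atiyah \cite{Atiyah} attached $L^2$-Betti numbers to the normal coverings of a
closed manifold and asked whether they can be irrational. His question has two
versions, each with a standard algebraic form.
\begin{itemize}
\item If all normal coverings are allowed, one asks for the possible values of
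  $\dim_G\ker A$, where $G$ is a finitely generated group and $A$ is a matrix
  over $\Z[G]$.
\item If only universal coverings are allowed, $G$ must be finitely presented.
\end{itemize}
Austin \cite{Austin} proved that uncountably many values occur in the first
version. Pichot, Schick and \.Zuk \cite{PSZ} and, independently, Grabowski
\cite{Gr1} then showed that every non-negative real number occurs in the first
version, and that many transcendental numbers occur in the second.

In this paper we derive these results from a single identity. Let $G$ contain
a lamplighter group with lamp $x$ and shift $t$, and let $a,b,c$ be elements
of order at most $2$ which are independent of the lamps, in the sense of
Definition~\ref{def:data}. Write $g_i=t^igt^{-i}$. We show in
Theorem~\ref{thm:formula} that an explicit $A\in\Z[G]$ satisfies
\[
  \dim_G\ker A=\sum_{n=0}^\infty\frac1{2^{n+2}\abs{H_n}},
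  \qquad H_n=\langle a_0,b_n,c_0,\dots,c_n\rangle,
\]
whenever the groups $H_n$ are finite. The reason is as follows. The lamps cut
$\Z$ into runs. A vector in the kernel is constant along each run, and it is
fixed by $a$ at one end, by $b$ at the other end, and by $c$ throughout.
Transported to the first end, these conditions say that one vector is fixed by
$H_n$.

It remains to choose groups in which the orders $\abs{H_n}$ are known. This
gives the following results.
\begin{itemize}
\item For each set $I=\{n_1<n_2<\dots\}$ of positive integers, the numbers
  \[
    \frac5{32}+\frac1{32}\sum_{n\in I}2^{-n}
    \qquad\text{and}\qquad
    \frac17+\frac1{14}\sum_k2^{k-3n_k}
  \]
  are kernel dimensions of elements of $\Z[G_I]$, where $G_I$ is an explicit
  finitely generated solvable group (Theorem~\ref{thm:series}). It is
  recursively presented exactly when $I$ is recursively enumerable.
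\item Every real number $r\ge0$ is the third $L^2$-Betti number of a normal
  covering of a closed $7$-manifold, with solvable deck group
  (Theorem~\ref{thm:reals}).
\item The transcendental number $\sqrt e-\frac32$ is the kernel dimension of
  an element of the integral group ring of an explicit finitely presented
  group, and hence an $L^2$-Betti number of a universal covering
  (Theorem~\ref{thm:houghton}).
\item Universal coverings also realize all computable reals $r\ge0$, and the
  numbers $\beta_1+\beta_2\sum_k2^{k-6n_k}$ of \cite{PSZ} for all recursively
  enumerable $I$ (Theorem~\ref{thm:fp}).
\end{itemize}
Thus we recover the values in \cite[Theorem 10.1]{PSZ} and the statements of
\cite[Theorems 11.1 and 13.1]{PSZ}. Our groups and operators are different
from theirs, and we do not recompute the kernel of their particular operator.

The proof in \cite{PSZ} recognizes patterns in a Cayley graph, computes their
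Haar measure by an extension lemma, and solves eigenvalue problems for
weighted paths. A further argument on binary digits is needed to reach all
real numbers. The proof in \cite{Gr1} embeds Turing machines into group rings
and computes in measured groupoids. None of these steps is needed here. For
the transcendental example we also avoid Higman's embedding theorem, which
enters only in Theorem~\ref{thm:fp}.

\bigskip

Several ingredients come from earlier work. The projections of
Lemma~\ref{lem:runs} are those used by Dicks and Schick \cite[Section 3]{DS}
to explain the spectral computation of Grigorchuk and \.Zuk \cite{GZ}. The
idea of letting relations indexed by a set $I$ change the weights of the
finite pieces of an operator is Austin's, and it was made explicit in
\cite{PSZ}. Grabowski's groups also encode the binary digits of the number to
be realized. The groups $K_I$ below are the mod $2$ versions of P.~Hall's
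centre-by-metabelian groups \cite{Hall}. What we add is the dimension formula
and its application to the groups of Hall and Houghton.

Other explicit irrational values were found for wreath products by Lehner and
Wagner \cite{LW}, Grabowski \cite{Gr2}, and Ara and Claramunt \cite{AC}. L\"oh
and Uschold \cite{LU} relate the possible values to the Turing degree of the
word problem. Fournier-Facio and Sauer \cite{FS} realize all positive reals as
$L^2$-Betti numbers of finitely generated groups themselves, a problem in
which no compactness is required.

\section{Preliminary remarks}

We put $\N=\{1,2,\dots\}$. For a countable group $G$, the ring $\C[G]$ acts on
$\ell^2(G)$ by left multiplication. The von Neumann dimension $\dim_G$ of a
closed, right invariant subspace of $\ell^2(G)^l$ is the trace of the
orthogonal projection onto it. The trace of an element of $\C[G]$ is its
coefficient at $1$. The dimension is preserved by equivariant isometries, is
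additive on countable orthogonal sums, and vanishes only on the zero subspace
\cite[Section 1.1]{Lueck}. For a matrix $A$ over $\Z[G]$, the number
$\dim_G\ker A$ does not change if $G$ is replaced by a larger group
\cite[Proposition 3.1]{Schick}.

We say that $r$ \emph{arises from} $G$ if $r=\dim_G\ker A$ for some square
matrix $A$ over $\Z[G]$. The passage to manifolds is standard; see
\cite[Proposition 6 and Theorem 7]{GLSZ} and \cite[Lemma 10.5]{Lueck}.

\begin{proposition}\label{prop:manifold}
If $r$ arises from a finitely generated group $G$, then some closed connected
$7$-manifold has a normal covering with deck group $G$ and third $L^2$-Betti
number $r$. If $G$ is finitely presented, the covering can be taken to be
universal.
\end{proposition}

We recall the construction. Let $A$ be an $l\times l$ matrix with
$\dim_G\ker A=r$. Take a finite connected $2$-complex whose fundamental group
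$\pi$ maps onto $G$, with $\pi=G$ in the finitely presented case. Wedge on $l$
two-spheres and attach $l$ three-cells to them according to a lift of $A$ to
$\Z[\pi]$. The $G$-covering of this complex has third $L^2$-Betti number $r$.
Embed a homotopy equivalent finite simplicial $3$-complex in $\mathbb R^8$,
and let $M$ be the boundary of a smooth regular neighbourhood. Up to homotopy,
the neighbourhood is obtained from $M$ by attaching cells of dimension at
least $5$. So $M$ has the same fundamental group, and its $G$-covering has the
same third $L^2$-Betti number.

We also need the usual way of adjusting rational constants.

\begin{lemma}\label{lem:scale}
Let $d$ arise from $G$, and let $\alpha\ge0$ and $\beta>0$ be rational numbers
with common denominator $m$. Then $\alpha+\beta d$ arises from $G\times\Z/m$.
If $d$ is realized by a $1\times1$ matrix, then so is $d/m$.
\end{lemma}

\begin{proof}
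Write $d=\dim_G\ker A$. The block sum $B$ of $m\beta$ copies of $A^*A$ and a
zero matrix of size $m\alpha$ is positive, and its kernel has dimension
$m(\alpha+\beta d)$. Let $g$ generate $\Z/m$. The kernel of
$B+(2-g-g^{-1})\cdot\mathrm{id}$ is the tensor product of $\ker B$ with the
constant functions in $\ell^2(\Z/m)$, so its dimension is $\alpha+\beta d$.
For $\alpha=0$ and $\beta=1/m$, the matrix $B$ has the same size as $A$.
\end{proof}

\section{The operator}

\begin{definition}\label{def:data}
Let $t,x,a,b,c$ be elements of a countable group $G$, with
$x^2=a^2=b^2=c^2=1$. For $g\in G$ and $i\in\Z$ put $g_i:=t^igt^{-i}$. We call
these elements \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item The $x_i$ commute and form a basis of an elementary abelian $2$-group
  $X$.
\item The group $Y$ generated by all $a_i,b_i,c_i$ commutes elementwise with
  $X$, and $X\cap Y=\{1\}$.
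\item The group $H_n:=\langle a_0,b_n,c_0,\dots,c_n\rangle$ is finite for
  every $n\ge0$.
\end{enumerate}
\end{definition}

For admissible elements we define $A\in\Z[G]$ by
\begin{equation}\label{eq:A}
  A:=(1-t^{-1})(1+x)(1-t)+(1-x_{-1})(1-a)+(1-x)(1-b)+(1-c).
\end{equation}
The elements $p_i:=\frac12(1+x_i)$ and $q_i:=\frac12(1-x_i)$ are projections
which commute with each other and with $Y$. The first summand of $A$ is
$2D^*D$ for $D=p_0(1-t)$, and the other three are positive multiples of
projections. Hence $f\in\ell^2(G)$ lies in $\ker A$ if and only if
\begin{equation}\label{eq:system}
  p_0(1-t)f=0,\quad q_{-1}(1-a)f=0,\quad q_0(1-b)f=0,\quad (1-c)f=0.
\end{equation}

\section{The von Neumann dimension of the kernel}

For $i,j\ge0$ consider the projection
\[
  P_{i,j}:=q_{-i-1}\,(p_{-i}\cdots p_{j-1})\,q_j\in\C[X].
\]
The bracket has $i+j$ factors and is empty if $i=j=0$. Thus $P_{i,j}$
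describes a run of $p$'s with $i$ negative and $j$ non-negative positions.

\begin{lemma}[Dicks--Schick]\label{lem:runs}
The projections $P_{i,j}$ are mutually orthogonal, have trace $2^{-i-j-2}$,
and sum to $1$. Moreover $tP_{i+1,j}=P_{i,j+1}t$, and
\[
  p_0=\sum_{i,j\ge0}P_{i,j+1},\qquad
  q_{-1}=\sum_{n\ge0}P_{0,n},\qquad
  q_0=\sum_{n\ge0}P_{n,0}.
\]
\end{lemma}

\begin{proof}
If $(i,j)\ne(i',j')$, the product $P_{i,j}P_{i',j'}$ contains a factor
$p_kq_k=0$. The trace is $2^{-i-j-2}$ because the $x_k$ form a basis of $X$.
These traces add up to $1$, so the projections add up to the identity.
Conjugation by $t$ raises all indices of the $p$'s and $q$'s by one, which
gives the commutation rule. Finally, $P_{i,j}$ contains the factor $q_0$ if
$j=0$ and $p_0$ otherwise, and it contains $q_{-1}$ if $i=0$ and $p_{-1}$
otherwise.
\end{proof}

\begin{theorem}\label{thm:formula}
For admissible elements $t,x,a,b,c\in G$, the element \eqref{eq:A} satisfies
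\[
  \dim_G\ker A=\sum_{n=0}^\infty\frac1{2^{n+2}\abs{H_n}}.
\]
\end{theorem}

\begin{proof}
Decompose $f\in\ell^2(G)$ into its components $f_{i,j}:=P_{i,j}f$, and put
$v_n:=f_{0,n}$. By Lemma~\ref{lem:runs}, the first equation in
\eqref{eq:system} says that $f_{i,j+1}=tf_{i+1,j}$ for all $i,j\ge0$.
Equivalently,
\[
  f_{i,n-i}=t^{-i}v_n\qquad(0\le i\le n).
\]
Assume this. Since $a,b,c$ commute with the $P_{i,j}$, the other three
equations say, respectively, that for all $n\ge0$
\[
  av_n=v_n,\qquad bt^{-n}v_n=t^{-n}v_n,\qquad
  ct^{-i}v_n=t^{-i}v_n\quad(0\le i\le n).
\]
This means that $v_n$ is fixed by $a_0$, $b_n$ and $c_0,\dots,c_n$, that is,
by $H_n$.

Let $W_n$ be the space of $H_n$-fixed vectors in $P_{0,n}\ell^2(G)$. For
$v\in W_n$ and $0\le i\le n$, the vector $t^{-i}v$ lies in
$P_{i,n-i}\ell^2(G)$. Therefore the maps
\[
  U_n\colon W_n\to\ell^2(G),\qquad
  v\mapsto\frac1{\sqrt{n+1}}\sum_{i=0}^nt^{-i}v,
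\]
are equivariant isometries with mutually orthogonal ranges, and the preceding
paragraph shows that $\ker A=\bigoplus_{n\ge0}U_nW_n$. The projection onto
$W_n$ is
\[
  P_{0,n}\cdot\frac1{\abs{H_n}}\sum_{h\in H_n}h.
\]
As $X\cap H_n=\{1\}$, its coefficient at $1$ is $2^{-n-2}/\abs{H_n}$. Summing
over $n$ proves the theorem.
\end{proof}

\section{The groups $G_I$}

Fix $I\subset\N$. Let $V$ be the $\F_2$-vector space with basis
$(\delta_i)_{i\in\Z}$, and let $Z_I$ be the one with basis
$(z_n)_{n\in\N\setminus I}$. Put $z_n:=0$ if $n\in I$ or $n\le0$. Define a
bilinear map $\omega\colon V\times V\to Z_I$ by
$\omega(\delta_i,\delta_j):=z_{i-j}$. By bilinearity, the rule
\[
  (v,z)(v',z'):=(v+v',\,z+z'+\omega(v,v'))
\]
makes $V\times Z_I$ into a group $E_I$. The shift
$\delta_i\mapsto\delta_{i+1}$ preserves $\omega$, so it defines an
automorphism $s$ of $E_I$ which fixes $Z_I$ pointwise. Set
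\[
  K_I:=E_I\rtimes\langle s\rangle,\qquad y:=(\delta_0,0),\qquad
  y_i:=s^iys^{-i}=(\delta_i,0).
\]
The subgroup $Z_I$ is central, and
\begin{equation}\label{eq:comm}
  y_i^2=1,\qquad [y_i,y_j]=z_{\abs{i-j}}.
\end{equation}
In particular $K_I$ is generated by $s$ and $y$. For $S\subset\Z$, the group
$\langle y_i\mid i\in S\rangle$ consists of the pairs $(v,z)$ with $v$ in the
span of the $\delta_i$ and $z$ in the span of the $z_{i-j}$, for $i,j\in S$.
Indeed, these pairs form a subgroup, and by \eqref{eq:comm} each of them is a
product of the given generators. Consequently
\begin{equation}\label{eq:orders}
\begin{split}
  \abs{\langle y_0,y_n\rangle}&=
    \begin{cases}4&\text{if }n\in I,\\ 8&\text{if }n\in\N\setminus I,\end{cases}\\
  \abs{\langle y_0,\dots,y_n\rangle}&=2^{2n+1-\abs{I\cap[1,n]}}\qquad(n\ge0).
\end{split}
\end{equation}

\begin{definition}
Let $L=\Z/2\wr\Z$ be the lamplighter group, with lamp $x$ and shift $\sigma$.
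We put $G_I:=L\times K_I$ and $t:=(\sigma,s)\in G_I$.
\end{definition}

The group $G_I$ is finitely generated. Its quotient by the central subgroup
$Z_I$ is the metabelian group $L\times L$, so $G_I$ is solvable of derived
length at most $3$. The elements $t,x,a,b,c$ are admissible for every choice
of $a,b,c\in\{1,y\}$, since $X\le L$ and $Y\le K_I$.

\begin{theorem}\label{thm:series}
Let $I=\{n_1<n_2<\dots\}\subset\N$ be finite or infinite. Let
$A_I,B_I\in\Z[G_I]$ be the elements \eqref{eq:A} for $(a,b,c)=(y,y,1)$ and
$(a,b,c)=(1,1,y)$, respectively. Then
\[
  \dim_{G_I}\ker A_I=\frac5{32}+\frac1{32}\sum_{n\in I}2^{-n},\qquad
  \dim_{G_I}\ker B_I=\frac17+\frac1{14}\sum_k2^{k-3n_k}.
\]
\end{theorem}

\begin{proof}
We insert \eqref{eq:orders} into Theorem~\ref{thm:formula}. For $A_I$ we have
$H_n=\langle y_0,y_n\rangle$. The term $n=0$ is $1/8$. The term $n\ge1$ is
$2^{-n}/32$ if $n\notin I$, and twice this if $n\in I$.

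For $B_I$ we have $H_n=\langle y_0,\dots,y_n\rangle$, and the $n$-th term is
\[
  2^{-3n-3}\,2^{\abs{I\cap[1,n]}}
  =2^{-3n-3}\Bigl(1+\sum_{k:\,n_k\le n}2^{k-1}\Bigr).
\]
Now use $\sum_{n\ge m}2^{-3n-3}=2^{-3m}/7$.
\end{proof}

Replacing $I$ by $2I$ turns the second series into the series
$\sum_k2^{k-6n_k}$ of \cite[Theorem 10.1]{PSZ}.

\begin{proposition}\label{prop:word}
The group $G_I$ is recursively presented if and only if $I$ is recursively
enumerable. Its word problem is solvable if and only if $I$ is recursive.
\end{proposition}

\begin{proof}
A finitely generated group is recursively presented if and only if the set of
words representing $1$ is recursively enumerable. Since $L$ has solvable word
problem, it suffices to consider $K_I$. This is the quotient of $K_\emptyset$
by the span of the $z_n$ with $n\in I$. The multiplication rule computes the
value in $K_\emptyset$ of any word in $s$ and $y$. The word is trivial in
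$K_I$ exactly when this value has the form $\sum_{n\in F}z_n$ and the finite
set $F$ is contained in $I$. This proves both ``if'' statements. The converses
hold because, for $n\in\N$, we have $n\in I$ if and only if $[y_0,y_n]=1$.
\end{proof}

\section{All real numbers from normal coverings}

\begin{theorem}\label{thm:reals}
Every real number $r\ge0$ arises from a finitely generated solvable group
$G_I\times\Z/m$, where $I$, $m$ and the matrix are given explicitly by a
binary expansion of $r$. Hence $r$ is the third $L^2$-Betti number of a normal
covering of a closed $7$-manifold with this deck group.
\end{theorem}

\begin{proof}
For $r=0$ take the identity matrix. Otherwise write $r=\sum_{n\in D}2^{-n}$,
with $D\subset\Z$ non-empty and bounded below. Choose $N\in\N$ with
$N\ge\min D+3$, and put
\[
  I:=\{n\in\N\mid n+N\in D\},\qquad h:=\sum_{n\in D,\ n\le N}2^{N-n}.
\]
Then $h$ is an integer with $h\ge8$, and by Theorem~\ref{thm:series}
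\[
  2^Nr=h+\sum_{n\in I}2^{-n}=(h-5)+32\dim_{G_I}\ker A_I.
\]
Apply Lemma~\ref{lem:scale} with $m=2^N$, and then
Proposition~\ref{prop:manifold}.
\end{proof}

\begin{remark}
For $0<r\le1/32$ a single group ring element suffices. Choose $m\in\N$ with
$5\le32mr\le6$, and $I$ with $\sum_{n\in I}2^{-n}=32mr-5$. Then
$r=\frac1m\dim_{G_I}\ker A_I$, and the last assertion of
Lemma~\ref{lem:scale} applies.
\end{remark}

\section{Finitely presented groups}

Houghton's group $\mathcal H_3$ \cite{Houghton} consists of the permutations
of the three rays $\{1,2,3\}\times\N$ which act on each ray, outside a finite
set, as a translation of that ray. It is finitely presented
\cite[Theorem 5.1]{Brown}. Join the first two rays to form a copy of $\Z$. We
consider the following elements of $\mathcal H_3$, all of which fix the third
ray pointwise:
\[
  t\colon k\mapsto k+3,\qquad x:=(1\ \ 2),\qquad c:=(0\ \ 3).
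\]

\begin{theorem}\label{thm:houghton}
The element $A=(1-t^{-1})(1+x)(1-t)+(1-c)$ of $\Z[\mathcal H_3]$ satisfies
\[
  \dim_{\mathcal H_3}\ker A=\sqrt e-\frac32.
\]
Hence there is a closed $7$-manifold with fundamental group $\mathcal H_3$
whose universal covering has transcendental third $L^2$-Betti number.
\end{theorem}

\begin{proof}
Take $a=b=1$. The $x_i=(3i+1\ \ 3i+2)$ are disjoint transpositions which fix
$3\Z$, whereas the $c_i=(3i\ \ 3i+3)$ are supported in $3\Z$. The group
$H_n=\langle c_0,\dots,c_n\rangle$ is the symmetric group of the $n+2$ points
$0,3,\dots,3n+3$. So the elements are admissible, and
Theorem~\ref{thm:formula} gives
\[
  \dim_{\mathcal H_3}\ker A=\sum_{n=0}^\infty\frac1{2^{n+2}(n+2)!}
  =e^{1/2}-1-\frac12.
\]
This number is transcendental because $e$ is \cite{Hermite}.
Proposition~\ref{prop:manifold} provides the manifold.
\end{proof}

To obtain further values we use Higman's theorem \cite{Higman}, as in
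\cite{PSZ}: a finitely generated, recursively presented group embeds in a
finitely presented group. By Clapham \cite{Clapham}, if the given group has
solvable word problem, the larger group can be chosen to have solvable word
problem too.

\begin{theorem}\label{thm:fp}
Each of the following numbers arises from a finitely presented group, and so
is the third $L^2$-Betti number of the universal covering of a closed
$7$-manifold:
\begin{enumerate}
\item $\sum_{n\in D}2^{-n}$, where $D\subset\Z$ is recursively enumerable and
  bounded below;
\item $\beta_1+\beta_2\sum_{k\ge1}2^{k-6n_k}$, where
  $\{n_1<n_2<\dots\}\subset\N$ is infinite and recursively enumerable, and
  $\beta_1\ge0$, $\beta_2>0$ are rational.
\end{enumerate}
If the set in question is recursive, the group can be chosen to have solvable
word problem. This applies in particular to every computable real number
$r\ge0$.
\end{theorem}

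\begin{proof}
By Proposition~\ref{prop:word} and the two embedding theorems, it is enough to
realize each number over a group $G_I\times\Z/m$, where $I$ is recursively
enumerable, and is recursive if the given set is.

For the first family, the set $I$ in the proof of Theorem~\ref{thm:reals} has
these properties. For the second, take $I:=\{2(n_k-n_2)\mid k\ge3\}$, and put
$\varepsilon:=2^{2-6n_2}$ and $d:=\dim_{G_I}\ker B_I$.
Theorem~\ref{thm:series} gives
$\sum_{k\ge3}2^{k-6n_k}=\varepsilon(14d-2)$, so
\[
  \sum_{k\ge1}2^{k-6n_k}=(2^{1-6n_1}-\varepsilon)+14\varepsilon d.
\]
The bracket is positive because $n_2>n_1$, and Lemma~\ref{lem:scale} applies.

Finally, a computable real number has a recursive binary expansion. The digits
of a rational number are eventually periodic, and those of an irrational
number can be read off from sufficiently close rational approximations.
\end{proof}

\end{document}
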